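\documentclass[11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp bounds on the crossing value of the Gini and Kolkata indices in avalanche statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of self-organized critical models show that the Gini index $g$ and the Kolkata index $k$ of the avalanche sizes cross near $0.86$, shortly before the critical state is reached. We prove that near universality of the crossing follows from one property of the size density: its log-log plot is concave. For every such density, whatever its exponent and cutoffs, $g=k$ is possible only between $(1+\sqrt5)/4=0.8090\ldots$ and $0.8731\ldots$, and every value in this window occurs. The lower end is attained by a double Pareto law, and the upper end by the truncated power law with the mean-field exponent $3/2$. We also confine the whole $k$ versus $g$ curve to an explicit strip, whose initial slopes $1/3$ and $3/8$ are optimal. Concavity survives the pooling of avalanches of the usual scaling form, and it holds exactly for the mean-field interface. When the mean size diverges at a proper critical distribution, it forces the crossing to occur strictly before the critical point.
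\end{abstract}

\maketitle

\section{Introduction}

A few people hold much of the wealth of an economy, and a few avalanches carry much of the activity of a slowly driven system. Both situations are described by the Lorenz function $L(p)$, the share of the total that belongs to the smallest fraction $p$ of the items \cite{lorenz}. The Gini index \cite{gini} is $g=1-2\int_0^1L(p)\,dp$. The Kolkata index \cite{ghosh14} is the solution $k$ of $L(k)=1-k$. Equal sizes give $g=0$ and $k=1/2$, and both indices tend to $1$ under extreme inequality. In between, they may cross.

Manna, Biswas and Chakrabarti \cite{mbc} followed these indices in four models approaching self-organized criticality (SOC). They found crossings at $0.863$ for the Bak--Tang--Wiesenfeld (BTW) sandpile, $0.855$ for the Manna sandpile, about $0.86$ for the quenched Edwards--Wilkinson (EW) interface and about $0.89$ for the centrally loaded fiber bundle. The plots of $k$ against $g$ were nearly straight, with slopes from $0.38$ to $0.42$. They left the origin of this agreement as an open question.

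Later explanations rest on particular families of distributions. Das and Biswas \cite{das} and Diksha, Eswar and Biswas \cite{diksha} derived the Lorenz curves of sharply truncated power laws and solved for the crossing numerically, obtaining values close to $0.87$. Expressions for $k$ in several truncated families appear in \cite{hip}, and the slope $3/8$ was obtained from a quadratic Lorenz function in \cite{joseph}. Banerjee et al.\ \cite{banerjee} found the crossing value $0.865$ for several one-parameter families, and suggested an upper limit $8/9$ for analytic Lorenz functions. Their general theorem, which covers symmetric Lorenz curves, confines the crossing only to $[3/4,1)$. They also showed that values arbitrarily close to $1$ occur. Some condition on the shape of the distribution is therefore necessary.

In this work we give such a condition and find the exact range of crossing values that it allows. Let $\CC$ be the class of probability densities $D(s)$ on $s>0$, with finite mean, that are positive on an interval and satisfy there
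\[
\ln D(s)\ \text{ is a concave function of }\ \ln s .
\]
In other words, the local exponent $-d\ln D/d\ln s$ never decreases. The class contains $s^{-\tau}\exp[-(s/s_c)^\delta]$ above a lower cutoff, for all $\tau$ and all $\delta>0$. It also contains the truncated power laws and the lognormal, gamma, Weibull and finite-mean Pareto laws. Define
\begin{equation}
k_-=\frac{1+\sqrt5}{4}=0.80901\ldots,\qquad k_+=0.87313\ldots,
\end{equation}
where $k_+$ is the unique root in $(1/2,1)$ of
\begin{equation}\label{kplus}
4k^2(1-k)\ln\frac{k}{1-k}=2k-1 .
\end{equation}

\begin{theorem}\label{t1}
For every density in $\CC$, we have $g<k$ if $k<k_-$, and $g>k$ if $k>k_+$. Hence
\[
g=k\quad\Longrightarrow\quad k_-\le k\le k_+ .
\]
Every value in $[k_-,k_+]$ is the common value of $g$ and $k$ for some density in $\CC$. The value $k_-$ is attained by $D(s)\propto s^{-3/2}e^{-k_-|\ln s|}$. The value $k_+$ is attained by $D(s)\propto s^{-3/2}$ on $1<s<[k_+/(1-k_+)]^4\approx2243$.
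\end{theorem}

\begin{theorem}\label{t2}
For every density in $\CC$,
\begin{equation}\label{strip}
\frac{2k-1}{1-k(1-k)}\le g\le(2k-1)\,[1+2k(1-k)] .
\end{equation}
The upper bound is attained for every $k\in(1/2,1)$. As $k\to1/2$, the resulting range of the slope $(k-\frac12)/g$ tends to $[\frac13,\frac38]$, and neither end can be improved.
\end{theorem}

Sections \ref{s2} and \ref{s3} prove the theorems. We compare densities by counting sign changes, a method that goes back to Karlin and Novikoff \cite{kn} and was developed for log-concave densities by Eskenazis, Nayar and Tkocz \cite{ent}. Here it is applied on the two sides of the Kolkata point separately. Section \ref{s4} turns to driven systems and to discrete sizes.

\section{Inequality measures in distributions with a concave log-log plot}\label{s2}

We first split the Lorenz curve into two parts. Comparing each part with a power law then gives the lower end of the window, and reduces the upper end to a question about truncated power laws.

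\subsection{Splitting of the Lorenz curve}

Let the size $S$ have density $D\in\CC$ and mean $\mu$, and let $s_k$ be its quantile of order $k$. The sizes below $s_k$ have probability $k$ and carry the share $1-k$ of the mean. Put
\begin{equation}\label{uv}
u=\frac{\langle S\,|\,S<s_k\rangle}{s_k},\qquad v=\frac{s_k}{\langle S\,|\,S>s_k\rangle},\qquad\text{so that}\quad uv=\Big(\frac{1-k}{k}\Big)^2 .
\end{equation}
Let $g_1$ and $g_2$ be the Gini indices of the lower and upper parts. The region under $L$ consists of a square of side $1-k$ and two rescaled Lorenz regions, of areas $k(1-k)(1-g_i)/2$. This gives a case of the usual decomposition over non-overlapping groups,
\begin{equation}\label{split}
g=2k-1+k(1-k)(g_1+g_2),\qquad\text{or}\qquad g-k=(1-k)\,[k(g_1+g_2)-1].
\end{equation}

We write $f(x)$ for the density of $x=\ln(S/s_k)$. The condition $D\in\CC$ says that $\ln f$ is concave, with the convention $\ln0=-\infty$. We use two standard facts \cite{kn,ss} about nonnegative densities $f,\tilde f$ that have the same mass and the same first moment of $S$.
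\begin{itemize}
\item[(A)] Unless $f=\tilde f$ almost everywhere, $f-\tilde f$ changes sign at least twice.
\item[(B)] If $f-\tilde f$ is $\ge0$, $\le0$, $\ge0$ on three consecutive intervals that cover the line, then $f$ is larger in the convex order. Its Lorenz curve is then lower, and its Gini index is at least that of $\tilde f$.
\end{itemize}

\subsection{Inequality analysis of the two parts}\label{s22}

On $x<0$, compare $f$ with the multiple of $e^{xu/(1-u)}$ that has the same mass. The two have the same first moment, and the comparison law has Gini index $(1-u)/(1+u)$. The logarithm of their ratio is concave, so $f$ exceeds the comparison density only on an interval. By (B), $g_1\le(1-u)/(1+u)$. On $x>0$, the same argument with the Pareto law $e^{-x/(1-v)}$ gives $g_2\le(1-v)/(1+v)$. Using \eqref{uv},
\[
g_1+g_2\le\frac{2(1-uv)}{1+u+v+uv}\le2\,\frac{1-\sqrt{uv}}{1+\sqrt{uv}}=2(2k-1).
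\]
With \eqref{split}, this is the upper bound in \eqref{strip}. Equivalently,
\begin{equation}\label{low}
g-k\le(1-k)(4k^2-2k-1)=4(1-k)\big(k+k_--\tfrac12\big)(k-k_-),
\end{equation}
so $g<k$ whenever $k<k_-$.

To test these bounds we use the family
\begin{equation}\label{fam}
f(x)\propto e^{-x/2-\gamma|x|}\quad\text{on }|x|<\alpha,\qquad\gamma\ge0 .
\end{equation}
Here $e^xf(x)$ is the mirror image of $f(x)$, so the Kolkata point is at $x=0$. For $\alpha=\infty$ and $\gamma>1/2$ this is a double Pareto law with $k=\frac12+\frac1{4\gamma}$. Its two parts are the comparison laws above, with $u=v$, so all the inequalities are equalities. The choice $\gamma=k_-$ gives $g=k=k_-$.

\subsection{Reduction to truncated power laws}

\begin{lemma}\label{red}
For each $D\in\CC$ there is a pure power law on an interval, possibly reaching $0$ or $\infty$, that has the same $k$ and a Gini index $\tilde g\le g$.
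\end{lemma}

\begin{proof}
Let $\theta_1=-u/(1-u)<0$ and $\theta_2=1/(1-v)>1$. For $\theta\in[\theta_1,\theta_2]$ define
\[
f_\theta(x)=h_1e^{-\theta x}\ \text{ on }(-\alpha,0),\qquad f_\theta(x)=h_2e^{-\theta x}\ \text{ on }(0,\beta),
\]
and $f_\theta=0$ elsewhere. Choose $\alpha,h_1,\beta,h_2$ so that $f_\theta$ and $f$ have the same mass and first moment on each side of $0$.

This choice exists and is unique. As $\alpha$ grows, the conditional mean of $e^x$ on the left decreases strictly from $1$. Its limit equals $u$ for $\theta=\theta_1$ and is smaller than $u$ for $\theta>\theta_1$. The right side is analogous. Thus $\alpha=\infty$ exactly at $\theta_1$, and $\beta=\infty$ exactly at $\theta_2$. The integrals converge in these two cases, so $h_1$ and $h_2$ are continuous on $[\theta_1,\theta_2]$.

We claim that $h_1\ge h_2$ at $\theta=\theta_1$. Consider the concave function $\psi(x)=\ln f(x)-\ln(h_1e^{-\theta x})$. By (A), on $x<0$ it either vanishes identically or takes the signs $-,+,-$. In both cases concavity gives $\psi\le0$ on $x>0$. If $h_2>h_1$, then $f<f_\theta$ on $(0,\beta)$ and $f\ge f_\theta$ beyond $\beta$, which contradicts (A). Exchanging the two sides shows that $h_1\le h_2$ at $\theta=\theta_2$.

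So $h_1=h_2$ for some $\theta$, and this $f_\theta$ is a single power law in $s$. It has the same $k$ as $f$ by construction. Define $\psi$ as before, with this $\theta$. If $\psi(0)<0$, then $\psi<0$ on a whole half-line, and (A) is again contradicted on that side. Hence $\{\psi\ge0\}$ is an interval containing $0$. Moving away from $0$ in either direction, $f-f_\theta$ is therefore $\ge0$, then $\le0$, then $\ge0$. By (B), neither $g_1$ nor $g_2$ increases when $f$ is replaced by $f_\theta$. Equation \eqref{split} gives $\tilde g\le g$.
\end{proof}

\section{Inequality measures in truncated power laws}\label{s3}

We first put the two indices of a truncated power law in a symmetric form. We then show that the exponent $3/2$ is extremal at $k=k_+$, and complete the proofs of both theorems.

\subsection{Lorenz curve of a truncated power law}

Let $D(s)\propto s^{-\tau}$ on $1<s<e^\ell$, and set $a=(\tau-1)\ell$ and $b=(2-\tau)\ell$, so that $a+b=\ell>0$. The Lorenz curve, which also appears in \cite{das,diksha}, is
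\[
1-p=\frac{e^{a(1-t)}-1}{e^a-1},\qquad L=\frac{e^{bt}-1}{e^b-1},\qquad0\le t\le1 .
\]
Removable singularities are filled in by continuity throughout. Integration gives
\begin{equation}\label{G}
g=G(a,b)\equiv\frac{C(b)-C(a)}{b-a},\qquad C(x)=x\coth\frac x2=2+\sum_{n\ge1}\frac{4x^2}{x^2+4\pi^2n^2}.
\end{equation}
Write $\eps=1-k$. At the Kolkata point $1-p=L=\eps$, and eliminating $t$ gives
\begin{equation}\label{H}
H(a)+H(b)=1,\qquad H(x)=\frac{\Lambda(x)}{x},\qquad\Lambda(x)=\ln(k+\eps e^x).
\end{equation}
The function $\Lambda$ is increasing and strictly convex, with $\Lambda(0)=0$. So $H$ is positive and strictly increasing.

The function $C$ is even, and
\[
C'(x)=\frac{\sinh x-x}{\cosh x-1},\qquad C''(x)=\frac{C(x)-2}{\cosh x-1}>0 .
\]
The series in \eqref{G} shows that $C(x)\le2+x^2/6$ and that $C'(x)/x$ decreases on $x>0$. For $a<b$ and $\lambda>0$ we have $G(\lambda a,\lambda b)=(b-a)^{-1}\int_{|a|}^bC'(\lambda x)\,dx$. By symmetry and continuity, it follows that for all $a+b>0$,
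\begin{equation}\label{scale}
\lambda\,G(a,b)\le G(\lambda a,\lambda b)\le G(a,b),\qquad0<\lambda\le1 .
\end{equation}

For $\tau=3/2$, Eq.~\eqref{H} gives $a=b=2R$, where $R=\ln[k/(1-k)]$. Then
\begin{equation}\label{mf}
g=C'(2R),\qquad g_1=g_2=C'(R).
\end{equation}
By \eqref{split}, $g-k$ has the sign of $2kC'(R)-1$, which increases strictly from $-1$ to $1$ on $1/2<k<1$. The equation $2kC'(R)=1$ simplifies to \eqref{kplus}. Thus $k_+$ is well defined and is the crossing value for $\tau=3/2$, reached at $\ell=4R$.

\subsection{Extremality of the exponent $3/2$}

\begin{lemma}\label{key}
Let $k=k_+$. If $H(a)+H(b)=1$, then $G(a,b)\ge k$.
\end{lemma}

\begin{proof}
Put $K=k/\eps$, $x_0=2\ln K$ and $T=-\ln\eps$. Equation \eqref{kplus} becomes $(K+1-K^{-1}-K^{-2})/4=\ln K$, and the difference of its two sides changes sign between $K=6.8821$ and $K=6.8822$. Hence, to within $2\times10^{-5}$,
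\[
k=0.87313,\qquad\eps=0.12687,\qquad x_0=3.85786,\qquad T=2.06460 .
\]
The constants in the inequalities below are rounded in the safe direction. We have $H(x_0)=1/2$ and $C'(x_0)=k$. By symmetry assume $a\le b$, so that $a\le x_0\le b$. If $a=x_0$, then $b=x_0$ and $G=k$. Two cases remain.

\medskip\noindent\emph{Case 1: $2.38\le a<x_0$.} Put
\[
\kappa=\frac{4}{5x_0},\qquad r=x_0-a,\qquad r'=\frac{r}{1-\kappa r},\qquad b_0=x_0+r',\qquad y=rr' .
\]
Then $r'-r=\kappa y$ and $0<y<3.2$. We show that $b\ge b_0$ and that $G(a,b_0)\ge k$. This suffices, because $C$ is convex and so $G(a,b)$ increases with $b$.

The derivatives of $\Lambda$ satisfy $\Lambda'(x_0)=k$ and
\[
\Lambda''=\Lambda'(1-\Lambda'),\qquad\Lambda'''=\Lambda''(1-2\Lambda'),\qquad\Lambda''''=\Lambda''(1-6\Lambda'')\le\tfrac1{24}.
\]
By Taylor's theorem, $\Lambda(x_0+h)-(x_0+h)/2\le\sum_{n=1}^4c_nh^n$ for all real $h$, where
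\[
c_1=k-\tfrac12,\qquad c_2=\tfrac12k\eps,\qquad c_3=-\tfrac16k\eps(2k-1),\qquad c_4=\tfrac1{576}.
\]
Consequently
\[
ab_0\,[H(a)+H(b_0)-1]\le\sum_{n=1}^4c_n\,[\,b_0(-r)^n+ar'^{\,n}\,].
\]
Since $x_0\kappa=4/5$, the brackets for $n=1,2,3,4$ equal
\[
-\tfrac65y,\qquad2x_0y-\tfrac15\kappa y^2,\qquad\tfrac25y^2-\tfrac15\kappa^2y^3,\qquad2x_0y^2+\tfrac15\kappa y^3-\tfrac15\kappa^3y^4 .
\]
The sum is at most $y(-0.0204+0.0056y+0.0002y^2)$, which is negative for $0<y<3.2$. So $H(b_0)<1-H(a)=H(b)$, and $b>b_0$.

Next let $m=(a+b_0)/2=x_0+\nu$ and $d=(b_0-a)/2$. Then
\[
0<\nu=\tfrac12\kappa y<\tfrac13,\qquad d^2=\nu^2+\tfrac52x_0\nu,\qquad0<d<m .
\]
The addition formulas turn \eqref{G} into
\[
G(a,b_0)=\frac{\sinh m-(m/d)\sinh d}{\cosh m-\cosh d}.
\]
With $J(m)=\sinh m-k\cosh m$, the difference $G(a,b_0)-k$ therefore has the sign of
\[
W=J(m)-m+k-\sum_{n\ge1}\Big(\frac{m}{2n+1}-k\Big)\frac{d^{2n}}{(2n)!}.
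\]
From $C'(x_0)=k$ we get $J(x_0)=x_0-k$ and $J'(x_0)=x_0-k+(1+k)e^{-x_0}$. Since $J''=J$, all derivatives of $J$ at $x_0$ are positive, and
\[
J(m)-m+k\ge2.024\,\nu+1.492\,\nu^2+0.504\,\nu^3 .
\]
The term $n=1$ of the sum is at most $1.991\,\nu+1.814\,\nu^2+0.167\,\nu^3$. For $n=2$, we have $m/5-k\le\nu/5-0.1015<0$ and $d^4/24\ge3.875\,\nu^2$, so this term is at most $-0.393\,\nu^2+0.775\,\nu^3$. All later terms are negative. Hence
\[
W\ge\nu\,(0.033+0.071\,\nu-0.438\,\nu^2).
\]
The quadratic factor is concave and is positive at $\nu=0$ and $\nu=1/3$. So $W>0$.

\medskip\noindent\emph{Case 2: $a\le2.38$.} We must show that $\Phi(a)\le\Phi(b)$, where
\[
\Phi(x)=C(x)-kx=x\Big(\eps+\frac2{e^x-1}\Big).
\]
Multiply both sides by $H(a)/\eps$. On the left use $e^a-1=(e^{\Lambda(a)}-1)/\eps$. On the right use $H(a)=1-H(b)=M/b$, where
\[
M=b-\Lambda(b)=T-\ln(1+Kz),\qquad z=e^{-b}\le e^{-x_0}<0.022 .
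\]
The required inequality becomes
\[
C(\Lambda(a))\le M\Big[1+\frac{2(K+1)z}{1-z}\Big].
\]
Its left side is at most $2+\Lambda(a)^2/6$. Its right side is at least
\[
(T-Kz)\,[1+2(K+1)z]\ge T+z(25.6-109z).
\]
It is therefore enough to check that
\begin{equation}\label{check}
\tfrac16\Lambda(a)^2\le0.0645+z(25.6-109z).
\end{equation}
The right side of \eqref{check} increases with $z$ in the range considered. Also $b=M/H(a)\le T/H(a)$ and $\Lambda(a)>\ln k>-0.14$. As $\Lambda$ and $H$ increase, their values at the endpoints of three intervals give the following bounds.
\begin{center}
\begin{tabular}{c|cc|cccc}
range of $a$ & $|\Lambda(a)|\le$ & left side $\le$ & $H(a)\ge$ & $b\le$ & $z\ge$ & right side $\ge$\\ \hline
$(-\infty,2.05]$ & $0.6199$ & $0.0641$ & -- & -- & $0$ & $0.0645$\\
$[2.05,2.26]$ & $0.7367$ & $0.0905$ & $0.3023$ & $6.830$ & $0.00108$ & $0.0920$\\
$[2.26,2.38]$ & $0.8083$ & $0.1089$ & $0.3259$ & $6.336$ & $0.00177$ & $0.1094$
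\end{tabular}
\end{center}
In each row \eqref{check} holds.
\end{proof}

\subsection{Inequality analysis of the power laws}

We now prove the lower bound in \eqref{strip}, together with
\begin{equation}\label{high}
g-k\ge(1-k)\Big(\frac{k}{k_+}-1\Big)\qquad\text{whenever }k>k_+ .
\end{equation}
By Lemma \ref{red}, it suffices to treat pure power laws. Those that reach $0$ or $\infty$ are limits of their truncations, with convergence of both indices. We may therefore assume $\ell<\infty$.

For some $t\in(0,1)$, the two parts have $g_1=G(ta,tb)$ and $g_2=G((1-t)a,(1-t)b)$. The first inequality in \eqref{scale} gives $g_1+g_2\ge g$. So $g\ge2k-1+k(1-k)g$ by \eqref{split}, which is the lower bound in \eqref{strip}.

Now suppose $k>k_+$, and write $f(x)\propto e^{-\theta x}$ on $(-\alpha,\beta)$. The Kolkata condition $p+L=1$ is equivalent to $pL=(1-p)(1-L)$. At $x=0$ it reads
\[
\int_{-\alpha}^0e^{-\theta x}dx\int_{-\alpha}^0e^{(1-\theta)x}dx=\int_0^\beta e^{-\theta x}dx\int_0^\beta e^{(1-\theta)x}dx .
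\]
Each side increases continuously from $0$ with the length of its interval. We can thus shrink $\alpha$ and $\beta$ together to $0$ while the Kolkata point stays at $x=0$. Along the way the Kolkata index moves continuously to $1/2$, so it passes through $k_+$. At that moment $g_1+g_2\ge1/k_+$, by Lemma \ref{key} and \eqref{split}. By the second inequality in \eqref{scale}, the original values of $g_1$ and $g_2$ were at least as large. Substituting in \eqref{split} proves \eqref{high}.

To finish Theorem \ref{t1}, fix $c\in[k_-,k_+]$ and consider the family \eqref{fam}. Its Kolkata index is given by
\[
\frac{k}{1-k}=\frac{\int_0^\alpha e^{(1/2-\gamma)x}dx}{\int_0^\alpha e^{(-1/2-\gamma)x}dx},
\]
which increases strictly with $\alpha$. For each $0\le\gamma\le\gamma_c\equiv1/(4c-2)$ there is a unique $\alpha\in(0,\infty]$ with $k=c$. This $\alpha$ varies continuously with $\gamma$ and is infinite only at $\gamma_c$. At $\gamma=0$ we have $g\le c$, by \eqref{mf} and $c\le k_+$. At $\gamma=\gamma_c$ we have $g\ge c$, because \eqref{low} is an equality and $c\ge k_-$. By continuity, $g=k=c$ for some $\gamma$.

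To finish Theorem \ref{t2}, rewrite \eqref{strip} as
\begin{equation}\label{slope}
\frac1{2+4k(1-k)}\le\frac{k-1/2}{g}\le\frac{1-k(1-k)}2 .
\end{equation}
The two bounds tend to $1/3$ and $3/8$ as $k\to1/2$. The double Pareto law attains the first. For $\tau=3/2$, Eq.~\eqref{mf} gives $g\sim2R/3$, while $k-\frac12\sim R/4$, so the slope tends to $3/8$. Both theorems are proved. \qed

\section{Inequality measures in driven avalanche models}\label{s4}

We describe two settings in which avalanche sizes belong to $\CC$. We then locate the crossing relative to the critical point and allow for discrete sizes.

\subsection{Avalanches pooled along the approach to criticality}

The indices in \cite{mbc} are computed from all avalanches recorded since the start of the drive. Let $\Delta$ be the distance from the critical point. Suppose that the number of avalanches, per unit size and per unit $\Delta$, has the scaling form $\Delta^\zeta s^{-\tau}F(s\Delta^{1/\sigma})$ for $s\ge s_0$. Suppose also that the cutoff function $F$ has a concave log-log plot, as sharp, exponential and stretched exponential cutoffs do. The pooled density is
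\begin{equation}\label{pool}
D(s)\propto s^{-\tau}\int_{\Delta_1}^{\Delta_0}\Delta^{\zeta+1}F(s\Delta^{1/\sigma})\,d\ln\Delta,\qquad s\ge s_0 .
\end{equation}
The integrand is jointly log-concave in $(\ln s,\ln\Delta)$ on a convex domain. Pr\'ekopa's theorem \cite{prekopa} states that every marginal of a log-concave function is log-concave. Hence $D\in\CC$ whenever it has a finite mean. This holds for all exponents $\tau,\sigma,\zeta$ and for every observation window.

\subsection{Avalanches of the mean-field interface}

The mean-field theory of a driven interface is the Alessandro--Beatrice--Bertotti--Montorsi model \cite{abbm}. The avalanche that follows a kick $w$ has mean size $w$ and the exact density \cite{dlw}
\begin{equation}\label{ig}
D(s)=\frac{w}{2\sqrt{\pi S_m}\,s^{3/2}}\exp\Big[-\frac{(s-w)^2}{4sS_m}\Big].
\end{equation}
Up to a constant, $\ln D=-\frac32\ln s-s/(4S_m)-w^2/(4S_ms)$, which is concave in $\ln s$. Theorems \ref{t1} and \ref{t2} thus hold in this model for all parameter values, with no further assumption.

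Here $\Delta$ is the stiffness of the driving spring. We have $S_m\propto\Delta^{-2}$, and $w\propto\Delta^{-1}$ for a force kick of fixed strength. In the limit of small kicks, the avalanche rate per unit force is proportional to $s^{-3/2}e^{-s/(4S_m)}$. Pooling these avalanches over $\Delta$, above any threshold $s_0$, gives exactly the form \eqref{pool}.

\subsection{Inequality analysis of the driven models}

\begin{proposition}\label{pre}
Let $D_\Delta\in\CC$ for $0<\Delta\le\Delta_0$, with $g$ and $k$ continuous in $\Delta$ and $k<k_-$ at $\Delta_0$. Suppose that, as $\Delta\to0$, the mean size diverges while $D_\Delta$ converges weakly to a probability distribution. Then there is a $\Delta^*>0$ such that $g>k$ for all $\Delta<\Delta^*$. The indices cross at least once, and every crossing has $\Delta\ge\Delta^*$ and a value in $[k_-,k_+]$.
\end{proposition}

\begin{proof}
We have $\mu(1-k)/k=\langle S\,|\,S<s_k\rangle\le s_k$. So $k\le k_+$ implies $\mu\le6.89\,s_{k_+}$, where $s_{k_+}$ is the quantile of order $k_+$. This quantile stays bounded as $\Delta\to0$, while $\mu\to\infty$. Hence $k>k_+$ for all small $\Delta$. Theorem \ref{t1} and continuity give the rest.
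\end{proof}

The family \eqref{ig} at fixed force kick satisfies these hypotheses. For large $\Delta$ its relative variance $2S_m/w$ is small, so $k$ is near $1/2$. As $\Delta\to0$, the mean $w$ diverges with $w^2/S_m$ fixed, and the density converges to a L\'evy law.

Lattice avalanches have integer sizes, and measured samples are finite. The next statement applies to both.

\begin{proposition}\label{stab}
Suppose that an arbitrary size distribution has $g=k=c$, and that its Lorenz function is uniformly within $\eta<1-c$ of that of a member of $\CC$. Then
\[
k_--5\eta\le c\le k_++\eta+\frac{3\eta}{1-c-\eta}.
\]
\end{proposition}

\begin{proof}
Let $g',k'$ be the indices of the member of $\CC$. Then $|g'-c|\le2\eta$. Also $|k'-c|\le\eta$, since $p+L(p)$ has slope at least $1$. So $|g'-k'|\le3\eta$. If $k'<k_-$, then \eqref{low} gives $3\eta\ge0.85\,(k_--k')$. If $k'>k_+$, then \eqref{high} gives $3\eta\ge(1-c-\eta)(k'-k_+)$. Combining these with $|k'-c|\le\eta$ proves the claim.
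\end{proof}

For example, group the sizes from a member of $\CC$ into bins of unit width, each of probability at most $p_{\max}$, and replace each size by the mean of its bin. The Lorenz curve becomes an inscribed polygon. Along each side the slope of the original curve changes by at most $1/\mu$, so $\eta\le p_{\max}/(4\mu)$.

\section{Discussions and conclusions}

We have shown that a concave log-log plot confines the crossing of the Gini and Kolkata indices to $[0.8090\ldots,0.8731\ldots]$, and that no smaller interval is valid. The general interval $[3/4,1)$ is thereby reduced to about a quarter of its width. The upper end is below the value $8/9$ suggested in \cite{banerjee}. It also identifies the exact maximum of the crossing values for the power laws studied numerically in \cite{das,diksha}, and shows that no concave cutoff can raise it.

The BTW, Manna and EW values of \cite{mbc} lie inside the window. The bounds \eqref{slope} give slopes in $[0.352,0.395]$ at $k=0.7$ and in $[0.378,0.420]$ at $k=0.8$, comparable to the fitted slopes reported there. Proposition \ref{pre} offers an explanation of why the sandpile crossings remain below the critical density as the lattice grows. The fiber bundle value $0.89$ exceeds $k_+$. If that estimate is accurate, it must come from discreteness, finite sampling or a non-concave part of the log-log plot.

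We have not proved concavity for the two-dimensional sandpiles or the other lattice models, and we do not derive their individual crossing values. For these models the results depend on the scaling form \eqref{pool}, or on the closeness condition of Proposition \ref{stab}, which can be tested directly on data.

The theorems also bear on the interpretation of social data. The class $\CC$ contains distributions, such as the lognormal, that need no critical dynamics to produce them. A crossing in this window is therefore not sufficient evidence of SOC. In a system whose sizes stay in $\CC$ and whose mean size diverges as in Proposition \ref{pre}, however, the crossing is a guaranteed precursor of the critical point.

\end{document}
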